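# Soliton resolution for the planar NLS equation with nonlinearity localized on a compact graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Schrödinger equation in the plane with a polynomial nonlinearity supported on a compact set, such as a metric graph. Under an explicit condition on the terminal edges, we prove that every solution bounded in $H^1$ splits into a free wave and a part that approaches the set of standing waves. No smallness, symmetry or spectral assumption is made. An example shows that the geometric condition cannot be dropped.

*Keywords:* soliton resolution, global attractor, metric graphs, nonlinear Schrödinger equation, localized nonlinearity.

## 1. Introduction

This paper concerns the behaviour as $t\to+\infty$ of the solutions of
$$i\partial_tu=-\Delta u\mp|u|^{p-2}u\,\delta_{\mathcal K}\qquad\text{in }\mathbb R^2, \tag{1.1}$$
where $p\ge4$ is an even integer, $\mathcal K$ is a compact metric graph drawn with straight edges, and $\delta_{\mathcal K}$ is its length measure. The associated energy is
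$$E(u)=\tfrac12\|\nabla u\|_{L^2(\mathbb R^2)}^2\mp\tfrac1p\|u\|_{L^p(\mathcal K)}^p .$$
The *soliton resolution conjecture* predicts that, once the radiation has left, only a standing wave remains.

We first describe the results informally. Theorem 3.1 shows that a bounded solution, minus a free wave, is asymptotically compact, and that its limits do not radiate. Theorem 3.2, the main result, identifies these limits as standing waves when $\mathcal K$ lies on a line, or has three outward pointing terminal edges in general position. Compactly supported potentials and ordinary polynomial nonlinearities may be added away from the tips of these edges. Corollary 3.4 treats arbitrary data for coercive energies, and Example 3.5 shows that resolution fails for a cross.

Our setting is a planar version of that of Tentarelli [16], who minimizes the analogue of $E$ on a graph consisting of $\mathcal K$ and some half-lines. Localization makes the nonlinear term weakly continuous, so that what escapes to infinity is a linear object, and the problem outside $\mathcal K$ can be solved explicitly. Similar features appear here, where we work with the time translates of a solution instead of a minimizing sequence, solving the exterior problem one frequency at a time. The question then becomes one about the trace on $\mathcal K$, and we answer it at the tip of a single edge.

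Linear interactions supported on $\mathcal K$ are known as leaky quantum graphs, and model thin wires from which a particle can tunnel [6]. Nonlinear ones describe thin nonlinear layers in a linear medium; see [7] for the case of a sphere.

Resolution for large data is known for Schrödinger equations with an integrable or self-dual structure, as in [3, 10]. Without such a structure, the general theorems of Tao [15] and Soffer and Wu [14] separate a free wave from a compact or weakly localized part, but do not identify the latter. For nonlinearities concentrated at a point we mention asymptotic stability near a soliton [4] and defocusing scattering [9].

The closest work is that of Komech and Komech [11], who proved attraction to solitary waves for a Klein–Gordon field coupled to an oscillator. Their limit trajectories have compact time spectrum, which Titchmarsh's theorem reduces to a point. Comech [5] extended this last step to other equations, still assuming compact spectrum. For Schrödinger equations the non-radiating frequencies fill a half-line, and the method breaks down. Global attraction for NLS equations is posed as an open problem for this reason in [12] and [13, Section 5]. We settle it for the class above. We know of no published result of this kind for a nonlinearity spread over a graph.

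From [11] we borrow the use of limit trajectories, and from Hale and Raugel [8] the proof of their analyticity in time. That a geometric singularity forces radiation is the theme of [2] in linear scattering, and the role of reflections recalls [1]. The new ingredient is Proposition 4.6, which replaces the Titchmarsh argument. It shows that the logarithmic terms created at a tip can all be non-radiating only for a standing wave.

Section 2 fixes the setting and Section 3 states the results. Section 4 collects the analytic and algebraic tools, and Section 5 contains the proofs of the main statements.

## 2. Setting and notation

Points of $\mathbb R^2=\mathbb C$ are denoted by $z$. Let $\nu_0,\dots,\nu_J$ be real measures such that $\nu=\sum_j|\nu_j|$ has compact support $\mathcal K$ and
$$\nu(B(z,\rho))\le C\rho\qquad\text{for all }z,\rho. \tag{2.1}$$
Length on a finite graph and bounded compactly supported densities are both allowed. By (2.1),
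$$\sup_z\int|z-z'|^{-a}\,d\nu(z')<\infty\qquad(0\le a<1). \tag{2.2}$$
We write $\Omega$ for the unbounded component of $\mathbb R^2\setminus\mathcal K$. With $D=-i\partial_t$, our equation and its energy are
$$(D-\Delta)u=N(u):=\sum_{j=0}^J|u|^{2j}u\,\nu_j, \tag{2.3}$$
$$E(u)=\frac12\|\nabla u\|_2^2-\sum_{j=0}^J\frac1{2j+2}\int|u|^{2j+2}d\nu_j .$$
We write $N(u)=g(u)\nu$. These expressions make sense on $H^1=H^1(\mathbb R^2)$ by Proposition 4.1.

A *bounded solution* is a bounded, weakly continuous $H^1$-valued function satisfying (2.3) in distributions. It is Lipschitz in $H^{-1}$ and obeys Duhamel's formula. The profiles of the standing waves $e^{i\omega t}\varphi$ form the set
$$\mathcal S=\{\varphi\in H^1:\ -\Delta\varphi+\omega\varphi=N(\varphi)\text{ for some }\omega\ge0\},$$
which contains $0$.

**Definition 2.1.** A point $e\in\mathcal K$ is a *free end* if, in suitable orthonormal coordinates centred at $e$:

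1. near $e$, all the $\nu_j$ vanish except one, $\nu_\sigma$ with $\sigma\ge1$, which is a constant $c\ne0$ times length on the positive real axis;
2. the negative real axis does not meet $\mathcal K$.

The real axis is then called the *axis* of $e$.

For (1.1), a free end is a vertex of degree one beyond which the edge can be prolonged indefinitely without meeting $\mathcal K$.

We use two classes of functions of time. Put $\varrho_T(t)=(1+(t-T)^2)^{-1}$, and let $H^s_{ul}$ be the uniformly local Sobolev space, with norm $\sup_T\|\varrho_T\phi\|_{H^s(\mathbb R)}$. For $s>1/2$ it is an algebra of bounded functions. Being bounded in $H^s_{ul}$ for every $s<1/2$ is preserved by products and by multiplication by indicators of intervals. Given a closed disc $B$ containing $\mathcal K$ in its interior, we set $X^s=C(B;H^s_{ul})$.

Next, for $\delta>0$, let $\mathcal A$ be the Fréchet algebra of holomorphic functions on $|\operatorname{Im}t|<\delta$ for which all the seminorms
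$$|\phi|_\lambda=\sup_{|\operatorname{Im}t|\le\lambda}|\phi(t)|,\qquad0\le\lambda<\delta,$$
are finite. The operator $D$ is continuous on $\mathcal A$. We put $\phi^*(t)=\overline{\phi(\bar t)}$, so that $(D\phi)^*=-D\phi^*$.

The *spectrum* of a function of time is the support of its Fourier transform, $e^{i\omega t}$ having spectrum $\{\omega\}$. The elements of $\mathcal A$ with spectrum in $[0,\infty)$ form a closed subalgebra $\mathcal A_+$. They are those that extend to bounded holomorphic functions on the upper half-plane, where they are bounded by $|\phi|_0$.

## 3. Main results

The first theorem needs no geometric assumption.

**Theorem 3.1.** *Let $u$ be a bounded solution on $[0,\infty)$. Then $e^{-it\Delta}u(t)$ has a weak limit $u_+$ in $H^1$. Every sequence $t_n\to\infty$ has a subsequence along which $u(t_n+t)\rightharpoonup w(t)$ for all $t\in\mathbb R$, where $w$ is a bounded solution on $\mathbb R$, and*
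$$\|\nabla(u(t_n)-e^{it_n\Delta}u_+-w(0))\|_2\to0. \tag{3.1}$$
*For every $B$ there is $\delta>0$ such that $z\mapsto w(z,\cdot)$ is continuous from $B$ to $\mathcal A$. Moreover $w(z,\cdot)\in\mathcal A_+$ for $z\in B\cap\Omega$.*

**Theorem 3.2.** *Assume one of the following.*

- **(H1)** *$\mathcal K$ has a free end and is contained in its axis.*
- **(H2)** *$\mathcal K$ has three free ends, any two of whose axes are either parallel and distinct, or meet at an angle not in $\pi\mathbb Q$.*

*Then every limit in Theorem 3.1 is a standing wave. Consequently, every bounded solution on $[0,\infty)$ can be written as*
$$u(t)=\varphi(t)+e^{it\Delta}u_++R(t), \tag{3.2}$$
*where $\varphi(t)\in\mathcal S$ is bounded in $H^1$, and $\|\nabla R(t)\|_2+\|R(t)\|_r\to0$ for all $r\in(2,\infty)$.*

**Example 3.3.** The theorem applies to (1.1), with either sign, when $\mathcal K$ is a segment, a comb with at least three teeth, or a star with at least three edges and almost any angles. Cycles are allowed in (H2). It also applies to
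$$i\partial_tu=-\Delta u+W_0u+W_1|u|^2u+W_2|u|^4u+c|u|^2u\,\delta_\Sigma,\qquad c\neq0 .$$
Here the $W_j$ are arbitrary bounded real functions supported in a disc, and $\Sigma$ consists of three segments on distinct parallel lines missing that disc. Both $c$ and the segments may be arbitrarily small.

Part (iii) of the next statement is a dynamical version of the level argument in [16, Theorem 3.1].

**Corollary 3.4.** *Assume (H1) or (H2).*

*(i) Suppose that upper bounds on $\|u\|_2$ and $E(u)$ imply a bound in $H^1$, as happens if $\nu_j\le0$ for all $j\ge1$. Then every $u_0\in H^1$ is the initial value of a bounded solution with $E(u(t))\le E(u_0)$, and (3.2) holds.*

*(ii) If $\nu_j\le0$ for all $j\ge0$, then $\varphi(t)=0$ in (3.2).*

*(iii) If a bounded solution satisfies $E(u(t))\le E_0<0$, then one can take $E(\varphi(t))\le E_0$. In particular, a nontrivial standing wave survives.*

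Some condition on the axes is necessary.

**Example 3.5.** Let $\mathcal K=[-1,1]\cup[-i,i]$ and take the focusing sign in (1.1). For $\omega>0$, minimize $\|\nabla\varphi\|_2^2+\omega\|\varphi\|_2^2$ among real functions, odd in $x_1$, with $\|\varphi\|_{L^p(\mathcal K)}=1$. A minimizer exists by Proposition 4.1. Since $\mathcal K$ is symmetric, a multiple $\varphi_\omega$ of it is a profile of frequency $\omega$. It vanishes on the vertical segment. Therefore
$$u=e^{i\omega_1t}\varphi_{\omega_1}(x_1,x_2)+e^{i\omega_2t}\varphi_{\omega_2}(x_2,x_1)$$
solves (1.1). This solution is recurrent, and $u(0)\notin\mathcal S$ if $\omega_1\ne\omega_2$. So the conclusion of Theorem 3.2 fails, although there are four free ends. ∎

**Remark 3.6.** As in [11], the attraction is to the set $\mathcal S$. We do not prove that $\varphi(t)$ converges modulo phase, nor that $\|R(t)\|_2\to0$. The theorems hold for all bounded weak solutions, so uniqueness is not needed.

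## 4. Preliminary and auxiliary results

We begin with the compactness provided by localization.

**Proposition 4.1.** *For $2\le r<\infty$ and $s>1-1/r$, restriction is bounded from $H^s(\mathbb R^2)$ to $L^r(\nu)$. It is compact on $H^1$.*

*Proof.* Let $\hat\phi$ be supported in $|\xi|\le M$, with $M\ge1$. Then $\phi$ is its own convolution with a Schwartz kernel of scale $1/M$. Jensen's inequality, (2.1) and Bernstein's inequality give
$$\int|\phi|^rd\nu\le CM\|\phi\|_r^r\le CM^{r-1}\|\phi\|_2^r .$$
Summing over dyadic pieces proves boundedness, and Rellich's theorem gives compactness. ∎

Hence $N:H^1\to H^{-2/3}$ is bounded on bounded sets and takes weakly convergent sequences to strongly convergent ones. Also, $E$ is weakly lower semicontinuous.

The linear problem is solved by the kernel
$$G_\omega(\rho)=\frac1{2\pi}K_0\big(\rho\sqrt{\omega-i0}\big).$$
For a smooth function $\eta$ vanishing near $0$, put
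$$\mathcal G_\eta g(z,\cdot)=\int\eta(D)\,G_D(|z-z'|)\,g(z',\cdot)\,d\nu(z').$$
Fix $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$.

**Proposition 4.2.** *Let $\eta(\omega)=\chi(\omega/\Lambda')-\chi(\omega/\Lambda)$, with $1\le\Lambda\le\Lambda'\le\infty$. For $0\le\theta\le1/4$, $z\in B$ and $T\in\mathbb R$,*
$$\|\varrho_T\,\mathcal G_\eta g(z,\cdot)\|_{H^{s+\theta}}\le C_{s,B}\,\Lambda^{\theta-\frac14}\int|z-z'|^{-\frac12}\|\varrho_Tg(z',\cdot)\|_{H^s}\,d\nu(z').$$

*Proof.* For $\operatorname{Re}\zeta\ge0$, the standard Bessel asymptotics give $|(\zeta\partial_\zeta)^jK_0(\zeta)|\le C|\zeta|^{-1/2}(1+|\zeta|)^j$. So, for bounded $\rho$, the symbol $M(\omega)=\eta(\omega)G_\omega(\rho)$ and its first two derivatives are at most $C\rho^{-1/2}|\omega|^{-1/4}$. They vanish for $|\omega|\le\Lambda$. It remains to use
$$\varrho_TM(D)\varrho_T^{-1}=M(D)-2i(t-T)\varrho_TM'(D)-\varrho_TM''(D)$$
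and Minkowski's inequality. ∎

We next prove unique continuation, using Carleman's weights $|z|^{-n}$ and a shrinking strip of analyticity. For $n\ge1$ and $\tau=z/z'$, let
$$E_n(z,z')=\frac1{2\pi}\Big(\log|1-\tau|+\operatorname{Re}\sum_{j=1}^{n-1}\frac{\tau^j}j\Big).$$
This is $\frac1{2\pi}\log|z-z'|$ minus its Taylor polynomial of degree $n-1$ in $z$. Off the cut $[1,\infty)$ we have $2\pi E_n=-\operatorname{Re}\int_0^\tau s^{n-1}(1-s)^{-1}ds$. Hence
$$|E_n|\le|\tau|^n\int_0^1\frac{s^{n-1}|z'|}{|z'-sz|}\,ds,\qquad|\nabla_{z'}E_n|\le\frac{|\tau|^n}{|z-z'|}. \tag{4.1}$$
Moreover, with $C$ independent of $n$,
$$|E_n|\le C|\tau|^n\Big(1+\log^+\frac{|z'|}{|z-z'|}\Big). \tag{4.2}$$
To see this, consider $\sum_{j\ge n}\tau^{j-n}/j$ if $|\tau|\le1$, and $\sum_{j<n}\tau^{j-n}/j$ if $|\tau|>1$. In both cases the powers have modulus at most $1$, and sums of consecutive powers are bounded by $2/|1-\tau|$. Estimate the terms with $j\le1/|1-\tau|$ directly and the others by Abel summation.

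**Proposition 4.3.** *Let $\zeta:B(0,\ell)\to\mathcal A$ be a continuous solution of*
$$(D-\Delta)\zeta=(a\zeta+b\zeta^*)\nu, \tag{4.3}$$
*where $a,b$ are bounded measurable $\mathcal A$-valued functions. If $\zeta(z)=O(|z|^n)$ in $\mathcal A$ for every $n$, then $\zeta$ vanishes on $B(0,\rho_0)$. The radius $\rho_0>0$ depends only on $\ell$, $\delta$, the constant in (2.1), and the bounds on $a,b$.*

*Proof.* Let $\rho<\ell$, and let $\beta$ be a cutoff supported in $B(0,\rho)$ and equal to $1$ on $B(0,\rho/2)$. Then $\xi=\beta\zeta$ satisfies
$$\Delta\xi=D\xi-(a\xi+b\xi^*)\nu+2\operatorname{div}(\zeta\nabla\beta)-\zeta\Delta\beta .$$
We have $\xi(z)=\int E_n(z,\cdot)\,\Delta\xi$, because the difference is a polynomial of degree less than $n$ which is $O(|z|^n)$.

Put $M_n(\lambda)=\sup_z|z|^{-n}|\xi(z)|_\lambda$, which is finite. We estimate the term $D\xi$ by (4.1) and Cauchy's inequality, the measure term by (4.2) and (2.1), and the cutoff terms by (4.1) and (4.2). For $0\le\lambda<\lambda'\le\delta/2$ this gives
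$$M_n(\lambda)\le\frac{C\rho}{n(\lambda'-\lambda)}M_{n-1}(\lambda')+C\rho M_n(\lambda)+C'(2/\rho)^n,$$
where only $C'$ depends on $\zeta$ and $\rho$.

Fix $\rho$ with $C\rho\le1/2$, and let $A=\max(2/\rho,2/\delta)$. Given $n_0$, set $\lambda_n=\frac\delta2(1-n/n_0)$. Then
$$M_n(\lambda_n)\le\frac{An_0}nM_{n-1}(\lambda_{n-1})+2C'A^n\qquad(1\le n\le n_0).$$
Since $n_0^{n_0}/n_0!\le e^{n_0}$, iteration yields $M_{n_0}(0)\le C''(n_0+1)(eA)^{n_0}$. Letting $n_0\to\infty$, we get $\zeta=0$ for $|z|<1/(eA)$. ∎

The rest of the section is algebraic. Fix integers $\sigma\ge1$ and $m\ge0$, and put
$$\kappa=2\sigma m+1,\qquad\mathcal E=x\partial_x+\kappa\varepsilon\partial_\varepsilon,\qquad\Box=(m+\kappa+\mathcal E)\,\partial_\varepsilon .$$
Let $\psi(\varepsilon)$ be the power series determined by
$$\Box\psi=\psi^{2\sigma+1},\qquad\psi(0)=1. \tag{4.4}$$
The recursion for its coefficients shows that they are all strictly positive.

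**Proposition 4.4.** *Let $\Bbbk\supset\mathbb C$ be an algebraically closed field. Let $P,P^*\in\Bbbk[[x,\varepsilon]]$ be two series, both equal to $\psi$ at $x=0$, such that*
$$\Box P=VP,\qquad\Box P^*=VP^*,\qquad V=(PP^*)^\sigma .$$
*If $P\in\Bbbk[[\varepsilon]][x]$, then $P=P^*=\psi$.*

*Proof.* The function $V=\Box P/P$ is rational in $x$, of degree at most $0$. Also $(P^*)^\sigma=V/P^\sigma$ is rational. Over the field of Puiseux series in $\varepsilon$ we can therefore write
$$P=\psi\prod_X(1-x/X)^{\alpha_X},\qquad P^*=\psi\prod_X(1-x/X)^{\beta_X},$$
where $X$ runs over the roots of $P\cdot\Box P$, with $\alpha_X\in\mathbb N_0$ and $\sigma\beta_X\in\mathbb Z$. The order of $V$ at $X$ is $\sigma(\alpha_X+\beta_X)$.

As $P\cdot\Box P$ has constant term $1$, no root has positive order in $\varepsilon$. In particular $X\ne\kappa\varepsilon X'$, the prime denoting $\partial_\varepsilon$. For $Y=P$ and $Y=P^*$ we have the identity of rational functions
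$$V=(m+\kappa+\mathcal E)\frac{Y'}Y+\frac{\mathcal EY}Y\,\frac{Y'}Y . \tag{4.5}$$

Suppose $X'\ne0$. If $Y$ has exponent $a$ at $X$, the coefficient of $(x-X)^{-2}$ in (4.5) is
$$-a(a-1)X'(X-\kappa\varepsilon X').$$
So $\beta_X=\alpha_X$ or $\beta_X=1-\alpha_X$. In either case $V$ has no pole at $X$, and hence $\beta_X\in\{0,1\}$.

It follows that the roots $X_1,\dots,X_n$ whose exponents $\beta_i$ are not in $\mathbb N_0$ are constants. Define the polynomials in $x$
$$M=P\prod_i(1-x/X_i)^{-\alpha_i},\qquad M^*=P^*\prod_i(1-x/X_i)^{-\beta_i},$$
and their nonzero values $A_i=M(X_i)$ and $B_i=M^*(X_i)$. By (4.5), $V$ has at most a simple pole at $X_i$, with residue
$$R_i=\alpha_iX_i\frac{A_i'}{A_i}=\beta_iX_i\frac{B_i'}{B_i}.$$
If $R_i=0$, then $B_i$ is constant and $\alpha_i+\beta_i\ge0$.

If $R_i\ne0$, then $\alpha_i\ge1$, $\sigma(\alpha_i+\beta_i)=-1$, and $R_i$ is a constant multiple of $(A_iB_i)^\sigma$. Logarithmic differentiation gives $R_i'=-R_i^2/(\alpha_i\beta_iX_i)$. Thus $R_i=\alpha_i\beta_iX_i/(\varepsilon-\varepsilon_i)$ for some $\varepsilon_i\in\Bbbk$, and
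$$B_i=\text{const}\cdot(\varepsilon-\varepsilon_i)^{\alpha_i},\qquad A_i=\text{const}\cdot(\varepsilon-\varepsilon_i)^{\beta_i}.$$

In both cases $B_i$ is a polynomial in $\varepsilon$. Moreover $\deg V\le0$ gives
$$\deg M+\deg M^*\le\frac1\sigma\,\#\{i:R_i\ne0\}. \tag{4.6}$$
If $n=0$, this proves the claim. Suppose $n\ge1$.

If $\deg M^*<n$, Lagrange interpolation at the $X_i$ shows that $\psi=M^*(0)$ is a polynomial in $\varepsilon$, which is false. Otherwise (4.6) forces $\sigma=1$, $\deg M=0$ and $R_1\ne0$. Then $\psi=A_1$ is rational, with a pole of order $k=\alpha_1+1\ge2$. This contradicts (4.4), because $3k>k+2$. ∎

Given integers $\mu\ge1$, $j\ge0$ and a series $\Phi=\sum a_ny^n$, set
$$\Phi^{[j]}=\sum_n\frac{(j+2n)!}{(\mu+n-1)!}\,a_ny^n .$$

**Proposition 4.5.** *Let $\Phi,\Psi\in\mathbb C[[y]]$, with $\Phi\ne0$, be such that $\Phi^\sigma$ and $\Psi^\sigma$ are rational. Then $\Psi^{[j+1]}\ne(1+iy)^{-1/2}\Phi^{[j]}$.*

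*Proof.* Let $\vartheta=y\partial_y$ and $\mathcal R=\mathbb C[y,y^{-1}]$. The function $\vartheta\Phi/\Phi$ is rational and bounded at infinity. Write it as $\sum_{k\le r}A_ky^k\big/\sum_{k\le r}B_ky^k$ with $B_r\ne0$. Then
$$\sum_{k=0}^r\big(B_{r-k}(n+k)-A_{r-k}\big)a_{n+k}=0\qquad(n\ge0).$$
Multiply by $(j+2n+2r)!/(\mu+n-1)!$. The coefficients $\tilde a_n$ of $\Phi^{[j]}$ then satisfy $\sum_kR_k(n)\tilde a_{n+k}=0$, with polynomials $R_k$ such that $\deg R_0=2r+1$ and $\deg R_k\le2r+1-k$.

Thus $\sum_kR_k(\vartheta)(y^{-k}\Phi^{[j]})\in\mathcal R$. Consequently the $\mathcal R$-module generated by $1,\Phi^{[j]},\dots,\vartheta^{2r}\Phi^{[j]}$ is stable under $\vartheta$. The same argument applies to $\Psi^{[j+1]}$. So both series lie in a finitely generated, $\vartheta$-stable $\mathcal R$-module $\mathcal M\subset\mathbb C((y))$.

Let $s=(1+iy)^{1/2}$, and suppose $s\Psi^{[j+1]}=\Phi^{[j]}$. Then
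$$\mathcal M_0=\{f\in\mathcal M:\ sf\in\mathbb C(y)\mathcal M\}$$
is a nonzero $\vartheta$-stable submodule. It is free of finite rank, as $\mathcal R$ is a principal ideal domain. Since $s^2\in\mathcal R$, we also have $s\mathcal M_0\subset\mathbb C(y)\mathcal M_0$.

For a basis $\mathbf f$ of $\mathcal M_0$, write $\vartheta\mathbf f=T\mathbf f$ and $s\mathbf f=S\mathbf f$. The matrix $T$ has entries in $\mathcal R$, and $S\ne0$ has rational entries. Applying $\vartheta$ to the second relation gives
$$\vartheta S=TS-ST+\frac{y}{2(y-i)}\,S .$$
Comparing leading terms at $y=i$ shows that $S$ has order $1/2$ there, which is impossible. ∎

We can now prove the rigidity statement. On series in $x$ whose coefficients are polynomials in $L$, define
$$T_k\big(x^jP(L)\big)=x^{j+2k+1}\,\pi\partial_L\cot(\pi\partial_L)\prod_{i=1}^{2k+1}(j+i+\partial_L)^{-1}P(L).$$
Functions of $\partial_L$ are understood through their Taylor series. Let $c_k=4^{-k}\binom{2k}k$, so that $\sum c_ky^k=(1-y)^{-1/2}$. The conjugation $*$ acts coefficientwise.

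**Proposition 4.6.** *Suppose that $Q$ and $F=(QQ^*)^\sigma Q$ both belong to $\mathcal A_+[L][[x]]$, and that*
$$\partial_LQ=b\sum_{k\ge0}c_kD^kT_kF \tag{4.7}$$
*for a real $b\ne0$. Then $DQ=\omega Q$ for some $\omega\ge0$.*

*Proof.* We may assume $Q=\sum_{j\ge m}x^jQ_j(L)$ with $Q_m\ne0$.

*Part (i): the leading coefficient has constant modulus.* Induction in (4.7) gives $\deg Q_j\le(j-m)/\kappa$. With $\varepsilon=x^\kappa L$ we can thus write
$$Q=x^mq,\qquad F=x^{m+\kappa-1}f,\qquad f=(qq^*)^\sigma q,\qquad q,f\in\mathcal A_+[[x,\varepsilon]].$$
Equation (4.7) becomes $\partial_\varepsilon q=b\sum_kc_kD^kx^{2k}S_kf$. Here, with $j=m+\kappa-1+d+\kappa l$ and real constants $C_{kdli}$,
$$S_k(x^d\varepsilon^l)=\frac{j!}{(j+2k+1)!}\,x^d\varepsilon^l+\sum_{i=1}^lC_{kdli}\,x^{d+\kappa i}\varepsilon^{l-i}. \tag{4.8}$$

At $x=0$ this reads $\Box q=bf$. Hence $q(0,\varepsilon)=Q_m\psi(bW\varepsilon)$, where $W=(Q_mQ_m^*)^\sigma$. No coefficient of $\psi$ vanishes, so $Q_mW^l\in\mathcal A_+$ for all $l$. Therefore $W$ is meromorphic in the upper half-plane, where
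$$|Q_m|\,|W|^l\le|Q_m|_0\,|W|_0^l .$$
Letting $l\to\infty$ shows that $W$ is bounded there. Being real on $\mathbb R$, it is constant.

Rescaling $q$ and $\varepsilon$ by real factors changes only $b$ and the $C_{kdli}$. So we may assume that $b=1$ and that $\Theta=q(0,0)$ satisfies $\Theta\Theta^*=1$. Put $\tilde q=q/\Theta$ and $\tilde f=f/\Theta$. Then $\tilde q=\tilde q^*=\psi$ at $x=0$, and
$$\partial_\varepsilon\tilde q=\sum_kc_k\,\Theta^{-1}D^k\Theta\,x^{2k}S_k\tilde f,\qquad
\partial_\varepsilon\tilde q^*=\sum_kc_k\,\Theta(-D)^k\Theta^{-1}x^{2k}S_k\tilde f^* . \tag{4.9}$$
Moreover, with the root defined by the binomial series,
$$\tilde q^*=\tilde q^{-1}(\tilde f/\tilde q)^{1/\sigma}. \tag{4.10}$$
Thus all these series have coefficients in the fraction field $\mathbb F$ of $\mathcal A_+$.

*Part (ii): a bound on valuations.* We use two kinds of valuation on $\mathbb F$. The first is the order at a point $t_0$ with $\operatorname{Im}t_0>0$. The second is defined on nonzero elements of $\mathcal A_+$ by
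$$v_\infty(\phi)=\max\{\omega:\ e^{-i\omega t}\phi\text{ is bounded in the upper half-plane}\}.$$
It is additive on products, by uniqueness of the inner–outer factorization. Both are nonnegative on $\mathcal A_+$. They satisfy $v(D\phi)\ge v(\phi)-e_v$, with $e_v=1$ for the first kind and $e_v=0$ for $v_\infty$.

Fix such a $v$. Indexing the coefficient of $x^d\varepsilon^l$ by $dl$, set
$$\gamma_0=\sup_{d\ge1}\frac1d\max\{-v(\tilde q_{d0}),-v(\tilde f_{d0})\}.$$
All coefficients of $\tilde q$ and $\tilde f$ have valuation at least $-v(\Theta)$. So the supremum is attained if it is positive.

For $\gamma>0$, let $\mathcal O_\gamma$ be the ring of series with $v(a_{dl})\ge-\gamma d$. We claim that
$$\tilde q,\tilde q^*\in\mathcal O_\gamma\qquad\text{if }\gamma\ge\max(\gamma_0,e_v/2). \tag{4.11}$$
For $l=0$ the required bounds follow from the definition of $\gamma_0$ and (4.10). The others follow from (4.8) and (4.9), by induction on $d$ and, for fixed $d$, on $l$.

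The graded ring $\bigoplus_\lambda\{v\ge\lambda\}/\{v>\lambda\}$ is a domain. Let $\Bbbk$ be the algebraic closure of its fraction field. Replacing each $a_{dl}$ by its class in degree $-\gamma d$ defines a ring homomorphism $\mathcal O_\gamma\to\Bbbk[[x,\varepsilon]]$, which we call *reduction*. It has three properties:

- the reductions of $\tilde q$ and $\tilde f$ are polynomials in $x$, of degree at most $v(\Theta)/\gamma$;
- the terms of (4.9) coming from the sum over $i$ in (4.8) reduce to zero;
- if $2\gamma>e_v$, so do the terms with $k\ge1$.

Suppose $\gamma_0>e_v/2$, and take $\gamma=\gamma_0$. The reductions of $\tilde q$ and $\tilde q^*$ then satisfy the hypotheses of Proposition 4.4. Hence they, and the reduction of $\tilde f$, do not depend on $x$. This contradicts the attainment of $\gamma_0$. We conclude that
$$\gamma_0\le e_v/2. \tag{4.12}$$

*Part (iii): $\Theta$ has no zeros.* Suppose $\Theta$ has a zero of order $\mu$ at $t_0$, with $\operatorname{Im}t_0>0$. By (4.12) we may reduce with $v=\operatorname{ord}_{t_0}$ and $\gamma=1/2$. With $\tau=t-t_0$, the reductions are complex power series in $y=x^2/\tau$ and $\varepsilon$.

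Let $\Phi=\sum a_ny^n$ and $\Psi=\sum b_ny^n$ be the reductions of $\tilde f^*$ and $\partial_\varepsilon\tilde q^*$ at $\varepsilon=0$. Then $a_0=1$. By (4.10) and the first property above, $\Phi^\sigma$ and $\Psi^\sigma$ are rational. Since
$$\tau^\mu(-D)^k\tau^{-\mu-n}=(-i)^k\frac{(\mu+n+k-1)!}{(\mu+n-1)!}\,\tau^{-n-k},$$
the second equation in (4.9) gives, with $j_0=m+\kappa-1$,
$$b_N=\sum_{n+k=N}c_k(-i)^k\,\frac{(\mu+N-1)!}{(\mu+n-1)!}\,\frac{(j_0+2n)!}{(j_0+2N+1)!}\,a_n .$$
This says that $\Psi^{[j_0+1]}=(1+iy)^{-1/2}\Phi^{[j_0]}$, contrary to Proposition 4.5.

*Part (iv): conclusion.* The inner function $\Theta$ is analytic across $\mathbb R$ and has no zeros. So it is a constant multiple of $e^{i\omega t}$, with $\omega\ge0$.

By (4.11) and (4.12) for $v_\infty$, letting $\gamma\downarrow0$, all coefficients of $\tilde q$ and $\tilde f$ have $v_\infty\ge0$. Hence they lie in $\mathcal A_+$. By (4.10), so do those of $\tilde q^*$. A function $\phi$ with $\phi,\phi^*\in\mathcal A_+$ is constant by Liouville's theorem. Thus $D\tilde q=0$. ∎

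## 5. Proof of the main results

*Proof of Theorem 3.1.* Write $h(t)=N(u(t))=g(\cdot,t)\nu$ and $U(t)=u(t)-e^{it\Delta}u(0)$, and extend $h$, $g$ and $U$ by zero to $t<0$.

*Part (i): weak limits.* If $\hat\phi\in C_c^\infty(\mathbb R^2\setminus\{0\})$, then $e^{it\Delta}\phi$ decays rapidly on $\mathcal K$. By Duhamel's formula, $\langle e^{-it\Delta}u(t),\phi\rangle$ converges. Boundedness and density then give $u_+$.

Since $u$ is bounded in $H^1$ and Lipschitz in $H^{-1}$, the Arzelà–Ascoli theorem gives a subsequence with $u(t_n+t)\rightharpoonup w(t)$ for every $t$. By Proposition 4.1, $g(\cdot,t_n+t)\to g(w(t))$ in every $L^r(\nu)$ with $r<\infty$. So $w$ solves (2.3).

Take the Fourier transform in time of $e^{-\epsilon t}U$ and let $\epsilon\downarrow0$. This gives the first identity below. Free waves tend weakly to zero, so the second follows by translation:
$$\eta(D)U=\mathcal G_\eta g,\qquad\eta(D)w=\mathcal G_\eta g(w),\qquad\eta\in C_c^\infty(\mathbb R\setminus\{0\}). \tag{5.1}$$

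*Part (ii): regularity in time.* By the equation, $(1-\Delta)\chi(D/\Lambda)U$ is bounded in $H^{-2/3}$, together with each of its time derivatives. As $H^{4/3}\subset C^{1/3}$, we get $\chi(D/\Lambda)U\in X^s$ for all $s$. The same holds for $w$.

Interpolation gives $\|u(t)-u(t')\|_{H^a}\le C|t-t'|^{(1-a)/2}$ for $|a|\le1$. By Proposition 4.1, for $r>2$ the map $t\mapsto g(\cdot,t)\in L^r(\nu)$ is bounded and uniformly Hölder on $[0,\infty)$, with any exponent below $1/(2r)$. Applying Minkowski's inequality to the Gagliardo seminorm, we find
$$\sup_T\int\|\varrho_Tg(z,\cdot)\|_{H^s}^r\,d\nu(z)<\infty\qquad\Big(s<\frac1{2r}\Big).$$

Take $r$ close to $2$. By (5.1), Proposition 4.2, Hölder's inequality and (2.2), $\chi(D/\Lambda)U$ converges in $X^s$ as $\Lambda\to\infty$, for every $s<1/2$. The limit represents both $U$ and its trace. Also, Plancherel's theorem in polar coordinates gives
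$$\sup_z\|(e^{it\Delta}\phi)(z)\|_{H^{1/2}_t}\le C\|\phi\|_{H^1}.$$
Consequently
$$\operatorname*{ess\,sup}_{z}\|g(z,\cdot)\|_{H^s_{ul}}<\infty\qquad(s<1/2). \tag{5.2}$$
The same argument proves (5.2) for $g(w)$. One more application of Proposition 4.2 gives $w\in X:=X^{2/3}$, which is an algebra.

Now let $\eta=1-\chi(\cdot/\Lambda)$ and $w_0=\chi(D/\Lambda)w$. Then
$$w=w_0+\mathcal G_\eta g(w).$$
View this equation and its complex conjugate as a polynomial system for the pair $(w,\bar w)\in X^2$. By Proposition 4.2 with $\theta=0$, if $\Lambda$ is large, the nonlinear part has size and Lipschitz constant at most $1/4$ on the ball of radius $\|w\|_X+1$.

The inhomogeneous term has compact spectrum, so its translate by $\tau\in\mathbb C$ is an entire function of $\tau$ with values in $X^2$. For $|\tau|<\delta$ small, the system with this translated term has a unique solution in the ball, holomorphic in $\tau$. For real $\tau$, that solution is the translate of $(w,\bar w)$. This proves $w\in C(B;\mathcal A)$.

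*Part (iii): proof of (3.1).* For $\eta\in C_c^\infty(-\infty,0)$ define
$$\mathcal T_\eta\phi(\theta,s)=\frac1{2\pi}\int e^{i\omega s}\eta(\omega)\,\hat\phi(\sqrt{-\omega}\,\theta)\,d\omega,\qquad(\theta,s)\in S^1\times\mathbb R .$$
Its $L^2$ norm is a constant times $\|\eta(\Delta)\phi\|_2$, and $e^{it\Delta}$ acts on it as the translation $s\mapsto s+t$. The functions $\mathcal T_\eta h(t)$ decay rapidly in $s$, uniformly in $t$ and $\theta$. By Duhamel's formula,
$$A_\eta(\theta,s):=\int_{\mathbb R}\mathcal T_\eta h(t')(\theta,s-t')\,dt'=-i\,\mathcal T_\eta(u_+-u(0))(\theta,s). \tag{5.3}$$
In particular $A_\eta\in L^2(S^1\times\mathbb R)$. For $v(t)=u(t)-e^{it\Delta}u_+$ we obtain
$$\mathcal T_\eta v(t)(\theta,s)=-i\mathbf 1_{s>0}A_\eta(\theta,s+t)+i\operatorname{sgn}(s)\int_{st'<0}\mathcal T_\eta h(t+t')(\theta,s-t')\,dt'. \tag{5.4}$$
Along $t_n$, the first term tends to zero in $L^2$. The second converges pointwise and is bounded by $C(1+|s|)^{-2}$. Hence $\eta(\Delta)v(t_n)$ converges strongly, necessarily to $\eta(\Delta)w(0)$.

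Low frequencies contribute little to $\nabla v$, because $v$ is bounded in $L^2$. For high frequencies take $\eta_\Lambda=\eta_1(\cdot/\Lambda)$, with $\Lambda$ dyadic and $\sum\eta_\Lambda^2=1$ near $-\infty$. We claim that
$$\|\eta_\Lambda(\Delta)v(t)\|_2^2\le C\|\eta_\Lambda(\Delta)(u_+-u(0))\|_2^2+C\Lambda^{-9/8}. \tag{5.5}$$
Multiplied by $\Lambda$, the right side is summable and independent of $t$. So (5.5) implies (3.1).

The first term in (5.4) is controlled by (5.3). Integration by parts gives $|\mathcal T_{\eta_\Lambda}h|\le C_M\Lambda(\Lambda^{1/2}|s|)^{-M}$ for every $M$, so the region $|t'|\ge1$ contributes $O(\Lambda^{-2})$.

It remains to treat $t'\in I$, where $I=(0,1)$ or $I=(-1,0)$. The bound $|J_0(\rho)|\le C\rho^{-1/2}$, (2.2) and Schur's test give
$$\int_{S^1}\Big|\int e^{-ik\theta\cdot z}\phi(z)\,d\nu(z)\Big|^2d\theta\le Ck^{-1/2}\|\phi\|_{L^2(\nu)}^2 .$$
Let $\hat g_I(z,\omega)$ be the Fourier transform in time of $\mathbf 1_Ig(z,t+\cdot)$. The squared norm of this last contribution is then at most
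$$C\Lambda^{-1/4}\int_{|\omega|\sim\Lambda}\|\hat g_I(\cdot,\omega)\|_{L^2(\nu)}^2\,d\omega\le C\Lambda^{-1/4-7/8},$$
by (5.2) with $s=7/16$. This proves (5.5).

*Part (iv): absence of radiation.* Since $A_\eta\in L^2$, the pointwise limit of $A_\eta(\theta,s+t_n)$ is zero. That is,
$$\int\eta(D)\,e^{-i\sqrt{-D}\,\theta\cdot z'}g(w)(z',\cdot)\,d\nu(z')=0\qquad\big(\theta\in S^1,\ \eta\in C_c^\infty(-\infty,0)\big). \tag{5.6}$$
For large $|z|$ and $z'\in\mathcal K$, Graf's addition formula reads
$$G_{-k^2}(|z-z'|)=\frac i4\sum_{n\in\mathbb Z}H_n^{(1)}(k|z|)\,J_n(k|z'|)\,e^{in(\arg z-\arg z')}.$$
It converges, with all its $k$-derivatives, uniformly in $z'$ and locally uniformly in $k>0$. Up to constants, the functions $J_n(k|z'|)e^{-in\arg z'}$ are the Fourier coefficients in $\theta$ of $e^{-ik\theta\cdot z'}$. So (5.1) and (5.6) give $\eta(D)w(z,\cdot)=0$ for large $|z|$.

Finally, for any $\eta\in C_c^\infty(\mathbb R)$, the function $\eta(D)\cos(s\sqrt D)w(z,t)$ is harmonic in $(z,s)$ for $z\notin\mathcal K$. Therefore
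$$\eta(D)w(\cdot,t)\text{ is real analytic on }\mathbb R^2\setminus\mathcal K. \tag{5.7}$$
So the vanishing extends to all of $\Omega$. ∎

*Proof of Theorem 3.2.* Let $w$ be a limit given by Theorem 3.1.

*Part (i): expansion at a free end.* Use the coordinates of Definition 2.1, with condition 1 valid on $B(0,2\ell)\subset B$. For $0<x\le\ell$, put
$$Q(x)=w(x,\cdot),\qquad F=(QQ^*)^\sigma Q .$$
The slit disc lies in $\Omega$. By continuity, $\eta(D)w=0$ on the whole disc for $\eta\in C_c^\infty(-\infty,0)$. The equation then gives $\eta(D)F=0$. Thus
$$Q(x),F(x)\in\mathcal A_+ . \tag{5.8}$$

Let $H_k=\sum_{j=1}^k1/j$. The series
$$-\frac1{2\pi}\sum_{k\ge0}\frac{|z|^{2k}(\log|z|-H_k)}{4^kk!^2}\,D^k$$
converges on $\mathcal A$ by Cauchy's estimates. Differentiating term by term shows that it is a fundamental solution of $D-\Delta$. Moreover, continuous $\mathcal A$-valued solutions of $\Delta S=DS$ are smooth, since every $\Delta^nS=D^nS$ is continuous. Hence, for $|z|<\ell$,
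$$w=S-\frac c{2\pi}\sum_{k\ge0}\frac{D^kI_kF}{4^kk!^2},\qquad I_k\Phi(z)=\int_0^\ell|z-x'|^{2k}\log|z-x'|\,\Phi(x')\,dx', \tag{5.9}$$
with $S$ smooth and $\mathcal A$-valued. The terms with $2k\ge n+3$ sum to a $C^{n+2}$ function of $z$.

We need two facts about $I_k$. First, for an integer $n\ge-1$,
$$\Phi=O(x^{n+1/2})\quad\Longrightarrow\quad I_k\Phi=\text{polynomial}+O(|z|^{n+3/2}). \tag{5.10}$$
For $k=0$ this holds because $\int_0^\infty|E_{n+2}(z,x')|\,x'^{\,n+1/2}dx'\le C|z|^{n+3/2}$, by scaling. For general $k$, expand the polynomial $|z-x'|^{2k}$.

Second, for noninteger $s$ with $\operatorname{Re}s>-1$, and for $0<x<\ell$,
$$I_k(x^s)=\frac{(2k)!\,\pi\cot(\pi s)}{(s+1)\cdots(s+2k+1)}\,x^{s+2k+1}+\text{a power series in }x, \tag{5.11}$$
where the power series is meromorphic in $s$. To check this, differentiate $2k+1$ times in $x$, use
$$\mathrm{p.v.}\int_0^\infty\frac{x'^{\,s}}{x-x'}\,dx'=\pi\cot(\pi s)\,x^s\qquad(-1<\operatorname{Re}s<0),$$
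and continue analytically in $s$.

Taking Laurent coefficients of (5.11) at $s=j$ expresses $I_k(x^j\log^lx)$ as a series in $x$ and $L=\log x$. Since $\partial_L$ multiplies $x^je^{(s-j)L}$ by $s-j$, the $L$-derivative of this series is $(2k)!\,T_k(x^jL^l)$.

Start from the boundedness of $Q$ and use (5.9)–(5.11) inductively. We obtain polynomials $Q_j\in\mathcal A[L]$ such that
$$Q(x)=\sum_{j\le n}x^jQ_j(\log x)+O(x^{n+1/2})\qquad\text{for every }n,$$
and the corresponding expansion of $F$. The two formal series satisfy (4.7) with $b=-c/(2\pi)$. By (5.8), their coefficients lie in the closed subspace $\mathcal A_+$. Proposition 4.6 now provides $\omega\ge0$ such that
$$(D-\omega)Q(x)=O(x^n),\qquad(D-\omega)F(x)=O(x^n)\qquad\text{for all }n. \tag{5.12}$$

*Part (ii): the even part near a free end.* The function $\zeta=\partial_tw-i\omega w$ is the derivative at $s=0$ of the family of solutions $e^{-i\omega s}w(\cdot,t+s)$. So it solves the linearized equation, which has the form (4.3). Let $\zeta_e$ be its even part with respect to the axis. It has the same trace on the axis, and hence solves the same equation near the free end.

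By (5.9), (5.10) and (5.12), $\zeta_e$ has a Taylor expansion of every order at $z=0$. Suppose this expansion is nonzero. Rescaling the equation shows that its lowest homogeneous term is harmonic. Being even, that term is a multiple of $\operatorname{Re}z^n$. By (5.12) it vanishes on the positive axis, a contradiction.

Thus $\zeta_e$ vanishes to infinite order, and Proposition 4.3 gives
$$\zeta_e=0\quad\text{near the free end}. \tag{5.13}$$

*Part (iii): vanishing on an open set.* We show that $(D-\omega)w$ vanishes on an open subset of the plane for some $\omega\ge0$.

Under (H1), the odd part of $u$ is a free wave. So $w$ is even, and (5.13) suffices.

Under (H2), let $\omega_1,\omega_2,\omega_3$ be the frequencies found at the three ends, and let $\mathsf R_i$ be the reflections in their axes. Fix $t$ and $\eta\in C_c^\infty(\mathbb R)$, and put $Z_i=\eta(D)(D-\omega_i)w(\cdot,t)$.

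By (5.7), $Z_i+Z_i\circ\mathsf R_i$ is analytic outside $\mathcal K\cup\mathsf R_i\mathcal K$. By (5.13), it vanishes near some point of the negative half-axis. This half-axis avoids $\mathcal K\cup\mathsf R_i\mathcal K$ and is unbounded. Hence $Z_i$ is odd under $\mathsf R_i$ near infinity.

Since $\eta$ is arbitrary, for $i\ne j$ the function
$$Z=\eta(D)(D-\omega_i)(D-\omega_j)w(\cdot,t)\in L^2(\mathbb R^2)$$
is odd under both reflections near infinity. It is therefore invariant there under $\mathsf R_i\mathsf R_j$, and there are two cases.

- If $\mathsf R_i\mathsf R_j$ is an irrational rotation, then $Z$ is both radial and odd near infinity, so it vanishes there.
- If $\mathsf R_i\mathsf R_j$ is a nonzero translation, then $Z$ is periodic and square integrable on a half-plane, so it vanishes there.

By (5.7), $Z=0$ on $\Omega$. Thus, for $z\in\Omega$, the spectrum of $w(z,\cdot)$ lies in
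$$\{\omega_1,\omega_2\}\cap\{\omega_1,\omega_3\}\cap\{\omega_2,\omega_3\}.$$
This set has at most one element. As $w(z,\cdot)$ is bounded, $(D-\omega)w=0$ on $\Omega$ for some $\omega\ge0$.

*Part (iv): conclusion.* For this $\omega$, the function $\zeta=\partial_tw-i\omega w$ solves (4.3) in $B$. Consider the interior points of $B$ near which $\zeta$ vanishes. They form a nonempty open set. It is also relatively closed, because the radius in Proposition 4.3 is locally uniform. As $B$ is arbitrary, $\zeta\equiv0$. Hence $w=e^{i\omega t}\varphi$ with $\varphi\in\mathcal S$.

Let $\mathcal W\subset\mathcal S$ be the set of all the limits $w(0)$, which is bounded in $H^1$. By (3.1),
$$\inf_{\varphi\in\mathcal W}\|\nabla(u(t)-e^{it\Delta}u_+-\varphi)\|_2\to0 .$$
Choosing almost minimizers $\varphi(t)\in\mathcal W$ gives (3.2). The convergence in $L^r$ follows from the Gagliardo–Nirenberg inequality. ∎

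*Proof of Corollary 3.4.* For (i), let $\Pi_n$ be the Fourier projection onto $|\xi|\le n$. The equation $(D-\Delta)u=\Pi_nN(u)$, with datum $\Pi_nu_0$, is an ordinary differential equation in $\Pi_nL^2$. It conserves mass and energy, so its solutions are global and uniformly bounded in $H^1$. As in Part (i) of the proof of Theorem 3.1, a subsequence converges weakly to a bounded solution. Lower semicontinuity gives $E(u(t))\le E(u_0)$.

If $\nu_j\le0$ for $j\ge1$, the required coercivity follows from
$$\int|u|^2d\nu\le\epsilon\|\nabla u\|_2^2+C_\epsilon\|u\|_2^2,$$
which is a consequence of Proposition 4.1.

For (ii), testing the stationary equation with $\bar\varphi$ gives $\|\nabla\varphi\|_2^2+\omega\|\varphi\|_2^2\le0$. Thus $\mathcal S=\{0\}$.

For (iii), every element of $\mathcal W$ is a weak limit of a sequence $u(t_n)$. Its energy is therefore at most $E_0<0=E(0)$. ∎
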